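\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\PP}{\mathbb P}
\newcommand{\fm}{\mathfrak m}
\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{remex}{Remarks and Examples}
\title[Contraction of a divisor to a curve]
{A short proof of Takagi's theorem on extremal contractions of smooth fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Takagi showed that an extremal contraction of a smooth fourfold which maps a
divisor onto a curve is the blow-up of a smooth curve, with a $\PP^2$-bundle or
a quadric bundle as exceptional divisor. We give a new proof. One Chern class
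computation shows that each fibre is a flat limit of general fibres. No
classification of surfaces, singularities or threefold contractions is used.
\end{abstract}
\maketitle

\section{Introduction}

Mori \cite{M} described all extremal contractions of smooth threefolds. For
fourfolds the problem has been studied one type at a time. Kawamata \cite{Ka}
treated small contractions. Isolated two-dimensional fibres were studied by
Kachi \cite{Kac} and by Andreatta and Wi\'sniewski \cite{AW2}. General fibres of
exceptional divisors were studied by Ando \cite{An} and Beltrametti \cite{Be}.
Our subject is the following theorem of Takagi \cite{T}.

\begin{main}
Let $f\colon X\to Y$ be the contraction of an extremal ray of a smooth complex
fourfold. Suppose that its exceptional locus is a divisor $E$ and that $C=f(E)$
is a curve. Then:
\begin{enumerate}
\item the curve $C$ is smooth;
\item $f|_E\colon E\to C$ is a $\PP^2$-bundle or a quadric bundle
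(Definition \ref{qb});
\item $X$ is the blow-up of $Y$ with centre $C$, and $f$ is the blow-down map.
\end{enumerate}
\end{main}

The only earlier proof we know is Takagi's. It finds the general fibre from
\cite{An}, \cite{Be} and Reid's classification of nonnormal del Pezzo surfaces.
For (1), it uses the freeness theorem of \cite{AW1} to pass to a crepant
contraction of a threefold, which is analysed following Wilson (cf.\ \cite{W})
by means of terminal models, cDV points and local equations. For (2) it
distinguishes cases, one of which needs Fujita's theory of the $\Delta$-genus.
In higher dimensions, Dewer \cite{D} has a version of (2) up to birational
modification.

We stay on the fourfold and treat all cases together. The Hilbert polynomial
shows that the general fibre is a plane or a quadric. So is a flat limit $Q$ of
general fibres inside a given fibre $F$. Since $Q$ moves off $F$, it has
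intersection number zero with each component $G$ of $F$. From this we deduce:
\begin{center}
\emph{every nonzero homomorphism $\cI_Q\to\cO_G$ is surjective.}
\end{center}
This observation (Claim \ref{key}) is the new step. Applied to the restriction
map, it says that $Q$ fills $F$. Applied to a first order deformation of $Q$, it
splits the conormal bundle of $Q$. Statements (1) and (2) follow quickly, and
(3) follows from Castelnuovo--Mumford regularity.

Besides textbook material, we use three general tools: Kawamata--Viehweg
vanishing, Mumford's regularity theorem and Serre's construction of rank two
bundles. The case of \cite{AW1} that we need is proved in full as Proposition
\ref{free}, by the method of \cite{Ka} and \cite{AW1}. Two other devices are
also borrowed. Recognising a fibre from its Hilbert polynomial goes back to
Kobayashi--Ochiai and Fujita. Recovering the scheme structure of a fibre from
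its conormal bundle is done in \cite{M} and \cite[\S5]{AW2}.

\section{Notations and Preliminaries}
\setcounter{thm}{-1}

\begin{nota}
By the contraction theorem (see \cite{KMM}), $f$ is projective, $Y$ is normal,
$f_*\cO_X=\cO_Y$ and $\operatorname{Pic}X/f^*\operatorname{Pic}Y\simeq\mathbb Z$.
The divisor $E$ is prime, and $-K_X$ and $-E$ are $f$-ample. Let $M$ be a divisor
giving the $f$-ample generator, and write
$\mathcal G(k)=\mathcal G\otimes\cO_X(kM)$. We give $C$ its reduced structure.
For $c\in C$, the scheme-theoretic fibre $F_c=f^{-1}(c)$ is connected. All its
irreducible components have dimension $2$, because $E$ is irreducible.

Fix $P\in C$, with maximal ideal $\fm\subset\cO_Y$, and put $F=F_P$. We replace
$Y$ by an affine neighbourhood of $P$, to be shrunk when convenient. Thus we may
assume
\[
-K_X\sim rM,\qquad -E\sim aM
\]
for positive integers $r$ and $a$. Since the fibres of $f$ have dimension at most
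$2$, coherent sheaves on $X$ have no cohomology in degrees $\ge3$.
\end{nota}

\begin{thm}[Kawamata--Viehweg, {\cite[Theorem 1-2-3]{KMM}}]\label{kv}
Let $V$ be a smooth variety, projective over an affine variety. Let $A$ be a
relatively nef and big $\mathbb Q$-divisor on $V$ whose fractional part has simple
normal crossing support. Then $H^i(V,K_V+\lceil A\rceil)=0$ for $i>0$.
\end{thm}

As $f$ is birational, $kM-K_X\sim(k+r)M$ is $f$-nef and $f$-big for $k\ge-1$. Hence
\begin{equation}
H^i(X,\cO_X(k))=0\qquad(i>0,\ k\ge-1).\tag{V}
\end{equation}

\begin{thm}[Mumford, {\cite[Example 1.8.24]{L}}]\label{cm}
Let $V$ be projective over an affine variety, with an ample and globally
generated line bundle $\cO(1)$. Let $\mathcal G$ be a coherent sheaf with
$H^i(\mathcal G(1-i))=0$ for all $i>0$. Then $\mathcal G(1)$ is globally generated,
and $H^0(\mathcal G(k))\otimes H^0(\cO(1))\to H^0(\mathcal G(k+1))$ is surjective
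for $k\ge1$.
\end{thm}

\begin{thm}[Serre, see {\cite[Theorem 1.1]{Ar}}]\label{serre}
Let $Q$ be a local complete intersection subscheme of codimension $2$ in a smooth
variety $V$, with ideal $\cI$. Let $\cL$ be a line bundle on $V$ with
$\cL|_Q\simeq\det(\cI/\cI^2)$ and $H^2(V,\cL)=0$. Then there is an exact sequence
$0\to\cL\to\cV\to\cI\to0$, where $\cV$ is a vector bundle of rank $2$ with
$\det\cV\simeq\cL$ and $c_2(\cV)=[Q]$.
\end{thm}

The next statement is a special case of \cite[Theorem 5.1]{AW1}. A reader who
knows that theorem can skip the proof.

\begin{prop}\label{free}
After shrinking $Y$, the line bundle $\cO_X(1)$ is globally generated.
\end{prop}

\begin{proof}
\emph{Step 1. For each irreducible component $G$ of $F_{\rm red}$, some section of
$\cO_X(1)$ is nonzero on $G$.}

Take a composite of smooth blow-ups $\mu\colon X'\to X$ such that
$\fm\cO_{X'}=\cO_{X'}(-Z)$, and such that $Z$, $\mu^*E$ and the exceptional locus
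of $\mu$ lie in a simple normal crossing divisor $\sum S_i$. Write
$K_{X'}=\mu^*K_X+\sum k_iS_i$. Over $Y$, the divisor $-Z$ is nef, and $-\mu^*E$
minus a suitable $\mu$-exceptional effective $\mathbb Q$-divisor is ample. So there
are $\mathbb Q$-divisors $\Delta=\sum d_iS_i$ arbitrarily close to $Z$ such that
$-\Delta$ is ample, all $d_i>0$, and the ratios $(k_i+1)/d_i$ are distinct.

Among the $S_i$ with $\mu(S_i)\supset G$, let $S=S_0$ have the smallest ratio. If
$\Delta$ is close enough to $Z$, then $S$ is a component of $Z$, so $\mu(S)=G$.
Rescale $\Delta$ so that $d_0=k_0+1$, and put
\[
R=\sum_{i\ne0}\lceil k_i-d_i\rceil S_i .
\]
The coefficient of $S_i$ in $R$ is $\le0$ if $S_i$ is not $\mu$-exceptional, and is
$\ge0$ if $\mu(S_i)\supset G$. Hence $\mathcal J=\mu_*\cO_{X'}(R)$ is an ideal of
$\cO_X$ which is trivial at the generic point of $G$.

For $k\ge-1$ the $\mathbb Q$-divisor $A=\mu^*(kM-K_X)-\Delta$ is ample, its
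fractional part does not contain $S$, and
$k\mu^*M+R=K_{X'}+S+\lceil A\rceil$. Apply Theorem \ref{kv} on $S$ and on $X'$.
We find that $(k\mu^*M+R)|_S$ has no higher cohomology, and that its sections
lift to $H^0(X',k\mu^*M+R)=H^0(X,\mathcal J(k))$. An element of this space
vanishes on $S$ exactly when, as a section of $\cO_X(k)$, it vanishes on $G$.
So the polynomial $p(k)=\chi(S,(k\mu^*M+R)|_S)$ satisfies
\[
p(k)=\dim\operatorname{Im}\bigl(H^0(\mathcal J(k))\to H^0(\cO_G(k))\bigr)
\qquad(k\ge-1).
\]
In particular $p(-1)=0$, and $p(k)>0$ for large $k$. Also $\deg p\le2$, since
$\mu(S)$ is a surface. If $p(1)=0$, then $p$ is a nonzero multiple of $k^2-1$, so
$p(0)$ or $p(2)$ is negative. This is absurd, so $p(1)>0$.

\emph{Step 2. There are no base points on $F$.}

By Step 1, a general $W\in|M|$ contains no component of $F$. Shrink $Y$ so that
the fibres of $W\to Y$ have dimension at most $1$. Then $H^1$ is right exact on
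coherent sheaves on $W$. By (V), $H^1(\cO_W)=H^1(\cO_W(1))=0$, and sections of
$\cO_W(1)$ lift to $X$.

Let $B\subset W$ be the intersection of $F$ with the base scheme of $|M|$, and let
$\mathfrak b\subset\cO_W$ be its ideal. The sections of $\cO_X(1)$ and the
generators of $\fm$ exhibit $\mathfrak b(1)$ as a quotient of a direct sum of
copies of $\cO_W$ and $\cO_W(1)$. Thus $H^1(\mathfrak b(1))=0$, and
$H^0(\cO_X(1))\to H^0(\cO_B(1))$ is surjective. This map is zero by the definition
of $B$. Moreover $B$ is projective of dimension at most $1$, and $H^1(\cO_B)=0$.
Therefore
\[
0=h^0(\cO_B(1))\ge\chi(\cO_B(1))\ge\chi(\cO_B)=h^0(\cO_B),
\]
and $B$ is empty.
\end{proof}

We use the same notion of quadric bundle as \cite{T}.

\begin{defn}\label{qb}
A projective morphism $E\to C$ from a threefold onto a smooth curve is a
\emph{quadric bundle} if $E$ is normal and carries a relatively very ample line
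bundle whose complete linear system on each fibre embeds that fibre as a quadric
in $\PP^3$.
\end{defn}

\section{Proof of the Main Theorem}

By (V) and Proposition \ref{free}, Theorem \ref{cm} applies to $\mathcal G=\cO_X$.
So
\begin{equation}
\textstyle\bigoplus_{k\ge0}H^0(\cO_X(k))\text{ is generated in degree $1$ over }
H^0(\cO_Y).\tag{G}
\end{equation}
This gives a closed embedding $X\subset Y\times\PP^n$ for which $M$ is the
hyperplane class. The sheaf $\cO_X(-E)\simeq\cO_X(a)$ is generated by its global
sections, and these form the ideal $I_C$ of $C$. Hence $E=f^{-1}(C)$ as schemes,
and the $F_c$ are also the fibres of $f|_E$.

\subsection*{Proof of (1)}

\begin{claim}\label{gen}
For general $c\in C$, the fibre $F_c\subset\PP^n$ is a plane or a reduced quadric
surface. Its degree $d$ satisfies $r+a=4-d$.
\end{claim}

\begin{proof}
Take a regular function $t$ on $Y$ which is not constant on $C$, and let
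$H\subset X$ be defined by $f^*t=t(c)$. For general $c$, the threefold $H$ is
smooth, the divisor $E\cap H$ on it is reduced, and $F_c$ is a connected component
of $E\cap H$. By adjunction, $\omega_{F_c}\simeq\cO_{F_c}(-r-a)$.

By (V) and the exact sequences
\begin{gather*}
0\to\cO_X(k+a)\to\cO_X(k)\to\cO_E(k)\to0,\\
0\to\cO_E(k)\to\cO_E(k)\to\cO_{E\cap H}(k)\to0,
\end{gather*}
the Hilbert polynomial $q(k)$ of $F_c$ equals $h^0(\cO_{F_c}(k))$ for $k\ge-1$. So
$q(0)=1$ and $q(-1)=0$. Serre duality gives $q(k)=q(-r-a-k)$, whence
\[
q(k)=1+\tfrac d2\,k(k+r+a),\qquad d(r+a-1)=2 .
\]
Thus $(d,r+a)$ is $(1,3)$ or $(2,2)$, and $q(1)=d+2$. So $F_c$ is a reduced surface
of degree $d$ in a linear subspace $\PP^{d+1}$.
\end{proof}

Let $T$ be the normalization of $C$, and let $\mathcal Q\subset E\times_CT$ be the
closure of the family of general fibres. It is flat and projective over $T$, and
it maps onto $E$. Planes and quadric surfaces form closed subsets of the Hilbert
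scheme of $\PP^n$, being parametrized by a Grassmannian and by a $\PP^9$-bundle
over a Grassmannian. So every fibre of $\mathcal Q\to T$ is a surface of degree $d$
in some $\PP^{d+1}$, possibly reducible or nonreduced. Each irreducible component
of $F_{\rm red}$ lies in such a fibre, and so has degree at most $2$.

Let $Q\subset F$ be the fibre of $\mathcal Q$ at a point of $T$ above $P$, and let
$\cI\subset\cO_X$ be its ideal. Since $Q$ is a hypersurface in $\PP^{d+1}$, it is a
local complete intersection, $H^0(\cO_Q)=\mathbb C$, and $H^1(\cO_Q(k))=0$ for all
$k$. We need two facts about $\cI$.

First, (V) gives $H^1(\cI)=H^2(\cI(-1))=0$. So $\cI(1)$ is globally generated, by
Theorem \ref{cm}.

Second, adjunction gives
\[
\det(\cI/\cI^2)\simeq\omega_X|_Q\otimes\omega_Q^{-1}\simeq\cO_Q(4-d-r)=\cO_Q(a).
\]
By (V) and Theorem \ref{serre}, $\cI$ is a quotient of a rank $2$ bundle $\cV$ with
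$\det\cV\simeq\cO_X(a)$ and $c_2(\cV)=[Q]$. Now $Q$ is algebraically equivalent to
a general fibre, which is disjoint from $F$. Therefore
\begin{equation}
c_2(\cV)=[Q]\in H^4(X,\mathbb Z)\text{ restricts to zero on }F.\tag{Z}
\end{equation}

\begin{claim}\label{key}
Let $G$ be an irreducible component of $F_{\rm red}$. Then every nonzero
homomorphism $\varphi\colon\cI\to\cO_G$ is surjective.
\end{claim}

\begin{proof}
Take a resolution $\tilde G\to G$ on which the ideal $\varphi(\cI)$ becomes
$\cO_{\tilde G}(-D)$ for a divisor $D\ge0$. We must show that $D=0$. We keep the
letter $M$ for its pull-back to $\tilde G$.

The pull-back of $\cV$ surjects onto $\cO_{\tilde G}(-D)$, with kernel
$\cO_{\tilde G}(aM+D)$. By (Z),
\[
D\cdot(aM+D)=0 .
\]
Since $\cI(1)$ is globally generated, so is $\cO_{\tilde G}(M-D)$. Hence
\[
0\le(M-D)^2=M^2-(a+2)\,M\cdot D .
\]
Here $M^2=\deg G\le2<a+2$, and $M\cdot D$ is a nonnegative integer. So $M\cdot D=0$,
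and then $D^2=0$. By the Hodge index theorem $D$ is numerically trivial. Being
effective, it is zero.
\end{proof}

\begin{claim}\label{red}
$Q=F_{\rm red}$.
\end{claim}

\begin{proof}
If a component $G$ of $F_{\rm red}$ is not contained in $Q$, then the restriction
map $\cI\to\cO_G$ is nonzero. By Claim \ref{key} it is surjective, which means that
$G\cap Q=\emptyset$. Since $F$ is connected, there is no such $G$.

It remains to exclude that $Q$ is a double plane $2G$. In that case $d=2$ and
$r=1$, so the conormal bundle of $G\simeq\PP^2$ in $X$ has determinant $\cO_G(2)$.
It surjects onto the ideal of $G$ in $Q$, which is $\cO_G(-1)$. So its second Chern
number is $G\cdot G=3\cdot(-1)$. But $2G\cdot G=Q\cdot G=0$ by (Z).
\end{proof}

\begin{claim}\label{split}
$\cI/\cI^2\simeq\cO_Q\oplus\cO_Q(a)$.
\end{claim}

\begin{proof}
The family $\mathcal Q$ gives a curve through $[Q]$ in the Hilbert scheme of $X$.
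So the tangent space $\operatorname{Hom}(\cI,\cO_Q)$ contains some $\varphi\ne0$.
As $Q$ is reduced, $\varphi$ is nonzero on some component, and by Claim \ref{key} it
is surjective along that component. If $Q$ has a second component, it meets the
first, so $\varphi$ is nonzero and hence surjective there too. Thus $\varphi$
induces a surjection $\cI/\cI^2\to\cO_Q$. Its kernel is
$\det(\cI/\cI^2)\simeq\cO_Q(a)$, and it splits because $H^1(\cO_Q(a))=0$.
\end{proof}

\begin{claim}\label{scheme}
$Q=F$ as schemes.
\end{claim}

\begin{proof}
By Claim \ref{split}, $\cI^k/\cI^{k+1}=\operatorname{Sym}^k(\cI/\cI^2)$ is a direct
sum of sheaves $\cO_Q(j)$, so its $H^1$ vanishes. Hence $H^1(\cI^2/\cI^k)=0$ for all
$k\ge2$. By Claim \ref{red}, $\cI$ is the radical of $\fm\cO_X$, so the theorem on
formal functions gives $(R^1f_*\cI^2)_P=0$. Therefore $\fm=H^0(\cI)$ maps onto
$H^0(\cI/\cI^2)$. Since $\cI/\cI^2$ is globally generated, $\cI=\fm\cO_X+\cI^2$.
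Nakayama's lemma gives $\cI=\fm\cO_X$.
\end{proof}

As $P$ was arbitrary, all fibres of $E\to C$ have the Hilbert polynomial $q$. Since
$C$ is integral, $E\to C$ is flat \cite[III, Theorem 9.9]{H}. Let $\mathfrak n$ be
the maximal ideal of $P$ in $C$. By flatness, the conormal sheaf of $F$ in $E$ is
the trivial bundle $(\mathfrak n/\mathfrak n^2)\otimes_{\mathbb C}\cO_F$. It is a
quotient of $\cI/\cI^2\simeq\cO_F\oplus\cO_F(a)$, and
$\operatorname{Hom}(\cO_F(a),\cO_F)=0$. So $\dim\mathfrak n/\mathfrak n^2\le1$, and
$C$ is smooth at $P$. \qed

\subsection*{Proof of (2)}

Put $\cL=\cO_E(M)$; this line bundle is defined over the whole of the original
curve $C$. We have shown that $E\to C$ is flat, and that $\cL$ is relatively very
ample and embeds each fibre as a plane (if $d=1$) or a reduced quadric (if $d=2$).
By cohomology and base change, $f_*\cL$ is locally free of rank $d+2$ with fibres
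$H^0(\cO_{F_c}(1))$, and $E\subset\PP(f_*\cL)$. If $d=1$, this inclusion is an
equality.

If $d=2$, only the normality of $E$ is left to prove. Suppose that a general fibre
is a union of two planes $G$, $G'$ meeting in a line $\ell$. These planes are
divisors on the smooth threefold $H$ in the proof of Claim \ref{gen}, and each
cuts out $\ell$ on the other. So $E\cdot\ell=G\cdot\ell+G'\cdot\ell=2$, although
$-E$ is $f$-ample. Hence a general fibre is irreducible, and has at most one
singular point. The other fibres are reduced, and $E$ is smooth at each smooth
point of a fibre. Thus $\dim\operatorname{Sing}E\le1$. As a divisor on $X$, the
threefold $E$ is Cohen--Macaulay, so it is normal by Serre's criterion. \qed

\subsection*{Proof of (3)}

The statement is local on $Y$ and is clear away from $C$. The algebra
$\bigoplus_{k\ge0}H^0(\cO_X(-kE))$ is the $a$-th Veronese subalgebra of the algebra
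in (G). So it is generated by its part of degree $1$, which is $I_C$; that is, it
equals $\bigoplus_{k\ge0}I_C^k$. Since $-E$ is $f$-ample, its
$\operatorname{Proj}$ is $X$. \qed

\begin{remex}\leavevmode
\begin{enumerate}
\item The proof also shows that every fibre is reduced, with normal bundle
$\cO\oplus\cO(-a)$ in $X$. The pair $(r,a)$ is $(2,1)$ or $(1,2)$ for a
$\PP^2$-bundle, and $(1,1)$ for a quadric bundle. The list of general fibres in
\cite[Theorem 1.1]{T} follows.

\item The following example is not used above, but it gives a reason to avoid
cutting down to a threefold. A crepant contraction of a smooth threefold can map
an irreducible divisor onto a singular curve, so \cite[Theorem 1.3]{T} needs more
hypotheses than are stated in the preprint.

Let $g(x,y,z)=0$ be an affine surface with ordinary singularities whose double
curve is irreducible and has a triple point. A general projection of the quintic
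del Pezzo surface gives a classical instance. Blow up the threefold $w^2=g$ along
its reduced singular curve. Over the general points and the pinch points, this is
a crepant resolution whose fibres are conics, the general one being smooth. At a
triple point we are, analytically, blowing up $(w,xy,yz,zx)$ on $w^2=xyz$. The four
charts are affine $3$-spaces, with coordinates $(yz/w,zx/w,xy/w)$, or $(x,y,w/xy)$
and its permutations. The resolution is again crepant, and the fibre consists of
three concurrent lines. So the exceptional divisor is irreducible, while its image
has a triple point.

In this example a limit of general fibres contains only two of the three lines.
Claim \ref{key} is what excludes such behaviour on a fourfold.
\end{enumerate}
\end{remex}

\end{document}
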